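\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Chaos, Dissipation, and Local Gram-Schmidt and Covariant Lyapunov
Exponents for the Doubly Thermostated Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The four-dimensional Hoover-Holian oscillator is a standard example of
time-reversible chaos, but the evidence has been numerical. We prove, without
computer assistance and with the usual unit thermostat masses, that it has
compact chaotic invariant sets of every sufficiently large amplitude $R$.
These sets persist in a sufficiently weak temperature gradient, where they are
strictly dissipative. Their largest Lyapunov exponent is of order $R$. We find
all twelve of their local exponents (forward Gram-Schmidt, backward
Gram-Schmidt, and covariant) in closed form, with a mean absolute error which
stays bounded as $R$ grows. The chaotic orbits are assembled from exact
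straight-line solutions whose momentum is the golden ratio or its reciprocal.
\end{abstract}

\maketitle

\section{Introduction}

A deterministic thermostat needs unstable motion if it is to imitate a heat
reservoir. The harmonic oscillator, with no instability of its own, is a severe
test. Hoover and Holian\cite{hh} gave it two friction coefficients, controlling
the second and fourth moments of the momentum. With a coordinate-dependent
temperature their oscillator becomes a small model of heat
conduction\cite{ph}.

Hoover and Hoover\cite{source} used three oscillators to compare Gram-Schmidt
Lyapunov vectors with covariant ones. They solved the linear two-dimensional
case analytically. For the thermostated cases, which they describe as chaotic,
time-reversible, and dissipative, they relied on simulation. The spectrum they
quote for the Hoover-Holian oscillator at equilibrium is
$\{+0.066,0,0,-0.066\}$. Bosetti, Posch, Dellago, and Hoover\cite{bosetti}, and
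later Posch\cite{posch}, worked out the symmetries relating local exponents
forward and backward in time. Symmetry does not supply the values of those
exponents. As far as we know, there has not even been a proof that the
Hoover-Holian oscillator is chaotic.

The nearest rigorous work treats a {\it single} thermostat. Legoll, Luskin, and
Moeckel\cite{llm} found invariant tori for the weakly coupled Nos\'e-Hoover
oscillator. Butler\cite{butler} obtained horseshoes by perturbing Hamiltonians
which already have a saddle connection. Szumi\'nski and Llibre\cite{sl} proved
nonintegrability for a trigonometric variant and studied its chaos numerically.
The Hoover-Holian equations offer neither a small coupling constant nor a
fixed point to start from.

Here we prove that the four-dimensional problem is chaotic, prove that the chaos
is dissipative in a weak gradient, and solve for the local exponents on the
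chaotic orbits. Our small parameter is the reciprocal of the amplitude.

Several of the ideas have a history. Swinnerton-Dyer and Wagenknecht\cite{sdw}
studied large orbits of Nos\'e's three equations. Orbits which pass from an
attracting to a repelling slow surface are called canards, and their connection
with Hermite's equation is familiar from Beno\^it\cite{benoit} and from Szmolyan
and Wechselberger\cite{sw}. We describe such passages by a boundary-value
problem, in Shilnikov's manner\cite{shilnikov}. Steering a neutral variable by
switching between itineraries is related to arguments of Gelfreich and
Turaev\cite{gt} and of Homburg, Lamb, and Turaev\cite{hlt}. All the estimates
needed are proved below.

Section II describes the model and states the theorem. Section III constructs
the orbit segments, and Section IV joins them to prove the theorem. Section V
discusses its scope.

\section{Lyapunov Vectors for the Doubly Thermostated Oscillator}

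\subsection{Motion Equations and Dynamical Matrix}

With temperature $T(q)=1+\epsilon\tanh q$, Model 3 of Ref.~\cite{source} is
\begin{equation}
\dot q=p\ ;\quad \dot p=-q-\zeta p-\xi p^3\ ;\quad
\dot\zeta=p^2-T\ ;\quad \dot\xi=p^4-3p^2T\ .
\label{flow}
\end{equation}
Changing the signs of $(p,\zeta,\xi,t)$ leaves these equations unchanged. We put
$$
a=\zeta+3\xi p^2\ ;\quad a_\pm=\max(\pm a,0)\ ;\quad
E=(q^2+p^2+\zeta^2+\xi^2)/2\ .
$$
The divergence of the flow is $-a$, and $\dot E=-Ta$. Offset vectors obey
$\dot\delta=D\delta$, where
$$
D=\left[\begin{array}{cccc}
0&1&0&0\\ -1&-a&-p&-p^3\\ -T'&2p&0&0\\ -3p^2T'&4p^3-6pT&0&0
\end{array}\right] .
$$
Only one entry contains $\zeta$ or $\xi$. For a unit vector $\delta$ with
momentum component $\delta_p$ it follows that
\begin{equation}
\delta\cdot D\delta=-a\,\delta_p^2+O(1+|p|^3)\ .
\label{local}
\end{equation}

\subsection{Gram-Schmidt and Covariant Exponents}

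Consider an ergodic invariant measure with compact support. By Oseledets'
theorem\cite{oseledets}, almost every orbit has four independent solutions of
$\dot\delta=D\delta$ whose growth rates are
$\lambda_1\ge\dots\ge\lambda_4$ in both time directions, and the angles between
the spaces they span decay at most subexponentially. Normalizing these solutions
gives the covariant vectors $\delta^c_i$. If two exponents coincide, any choice
is allowed.

Orthonormalizing the $\delta^c_i$ in the order $1,2,3,4$ gives the forward
Gram-Schmidt vectors $\delta^f_i$. The opposite order gives the backward vectors
$\delta^b_i$. The local exponents are
$$
\lambda^c_{ii}=\delta^c_i\cdot D\delta^c_i\ ;\quad
\lambda^f_{ii}=\delta^f_i\cdot D\delta^f_i\ ;\quad
\lambda^b_{ii}=-\delta^b_i\cdot D\delta^b_i\ .
$$
Their averages are $\lambda_i$, $\lambda_i$, and $-\lambda_{5-i}$. We write
$\langle\ \cdot\ \rangle$ for a long-time average, taking the upper limit if
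necessary.

\medskip\noindent{\bf Theorem.} {\it There are constants $c,C,R_0>0$, and for
each $R\ge R_0$ a number $\epsilon_0(R)>0$, with the following property. For
$0\le\epsilon\le\epsilon_0(R)$ the flow (\ref{flow}) has a compact invariant set
$\Lambda$ in the shell $cR\le\sqrt E\le CR$ such that:

(a) $\Lambda$ has a cross section whose return map factors onto the full shift
on two symbols. The flow on $\Lambda$ has topological entropy at least $c/R$.

\noindent For every ergodic invariant probability measure on $\Lambda$, and
almost every orbit:

(b) $cR\le\langle a_\pm\rangle\le CR$, and
$$
|\lambda_1-\langle a_-\rangle|+|\lambda_2|+|\lambda_3|
+|\lambda_4+\langle a_+\rangle|\le C\ .
$$

(c) Each of the three lists
$$
(\lambda^f_{11},\lambda^f_{22},\lambda^f_{33},\lambda^f_{44})\ ;\quad
(\lambda^c_{11},\lambda^c_{22},\lambda^c_{33},\lambda^c_{44})\ ;\quad
-(\lambda^b_{44},\lambda^b_{33},\lambda^b_{22},\lambda^b_{11})
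$$
equals $(a_-(t),\,0,\,0,\,-a_+(t))+e(t)$, with an error satisfying
$\langle|e|\rangle\le C$.

(d) $\sum\lambda_i\le-c\,\epsilon R$, and $\sum\lambda_i=0$ if $\epsilon=0$.}
\medskip

From now on $R$ is large and $\rho=R^{-1/2}$. The positive constants $c$ and
$C$ may change from line to line. Neither they nor the constants in $O(\cdot)$
depend on $R$.

\section{Straight-Line Motions and the Orbits Linking Them}

We take $\epsilon=0$ until Section III\,D. There are then two further
symmetries: the {\it mirror} $(q,p)\to(-q,-p)$, and the reversal
\begin{equation}
(q,p,\zeta,\xi,t)\to(-q,p,-\zeta,-\xi,-t)\ .
\label{rev}
\end{equation}

\subsection{Four Invariant Planes}

Write $Z=(q,\zeta,\xi)$ and $f=q+\zeta p+\xi p^3$, so that $\dot p=-f$ and
$a=\partial f/\partial p$. Differentiating gives
$$
\ddot p+a\dot p+p^3(p^4-3p^2+1)=0\ .
$$
Let $\phi=(1+\sqrt5)/2$. The roots of $r^4-3r^2+1=0$ are $r=\pm\phi$ and
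$r=\pm1/\phi$. For each root the plane $\{p=r,\ f=0\}$ is invariant. The motion
in it is uniform, with $\dot Z=(r,\,r^2-1,\,-1)$.

Near such a plane we put $k=2r^2+1$ and use the coordinates
$$
u=p-r\ ;\quad h=\frac{q+r\zeta+r^3\xi}{\sqrt k}\ ;\quad
\tau=-\frac{\zeta+3r^2\xi}{\sqrt k}\ ;\quad I=\zeta+(r^2-1)\xi\ .
$$
The map $Z\to(h,\tau,I)$ is linear and invertible. The motion equations become
\begin{equation}
\begin{split}
&\dot u=\sqrt k\,(\tau u-h)-\xi u^2(3r+u)\ ;\quad
\dot h=\sqrt k\,[\,nu+O(u^2)\,]\ ;\\
&\dot\tau=\sqrt k\,[\,1+O(u)\,]\ ;\quad \dot I=O(u)\ .
\end{split}
\label{near}
\end{equation}
The last three right-hand sides are polynomials in $u$ alone, and
$$
n=1+\frac{2r^4(2r^2-3)}{k}=\frac{36\pm13\sqrt5}{11}\ ,
$$
with the upper sign for $|r|=\phi$. Thus $0<n<6$, and $n$ is {\it not an
integer}. The number $I$ labels the straight lines in the plane. Along each of
them $a=-\sqrt k\,\tau$ changes from positive to negative.

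\subsection{Jumps and Bursts}

An orbit of large amplitude can move quickly from the plane $r$ to another plane
$r'$ in two ways. In a {\it jump}, $p$ runs directly from $r$ to $r'$ with $Z$
nearly fixed. In a {\it burst}, $|p|$ grows to order $R$ and returns, while
$\xi$ changes sign. Let $L$ be the identity for a jump and
${\rm diag}(1,1,-1)$ for a burst.

We use five transitions and their mirror images. Transition $j$ starts near
$\ell Z_j$ and ends near $\ell LZ_j$, where $\ell>0$ is of order $R$. The last
two columns give the labels on the old and new planes.
$$
\begin{array}{c|c|c|c|c|c|c}
j&\text{kind}&r&r'&Z_j=(q_j,\zeta_j,\xi_j)&I/\ell&I'/\ell\\ \hline
1&\text{burst}&\phi&-\phi&(\phi^3,\,0,\,-1)&-\phi&\phi\\
2&\text{jump}&\phi&-1/\phi&(1,\,2,\,-1)&\phi^{-2}&\phi^2\\
3&\text{burst}&\phi&1/\phi&(-3,\,2\sqrt5,\,-1)&2\sqrt5-\phi&2\sqrt5-1/\phi\\
4&\text{burst}&1/\phi&-1/\phi&(\phi^{-3},\,0,\,-1)&1/\phi&-1/\phi\\
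5&\text{jump}&1/\phi&\phi&(\sqrt5,\,-4,\,1)&-4-1/\phi&-4+\phi
\end{array}
$$

The table is checked by factoring $f$. For rows 2 and 5, respectively,
$$
f/\ell=-(p-\phi)(p+1/\phi)(p+1)\ ;\qquad
f/\ell=(p-\phi)(p-1/\phi)(p+\sqrt5)\ .
$$
In both cases $\dot p=-f$ carries $p$ from $r$ to $r'$, in the direction
$\sigma={\rm sgn}(r'-r)$. Before and after a burst, respectively,
$$
f/\ell=-(p-r)(p^2+rp+r^2-\zeta_j)\ ;\qquad
f/\ell=(p-r')(p^2+r'p+r'^2+\zeta_j)\ .
$$
In rows 1 and 4 both quadratics are always positive, so $p$ can make its
excursion in {\it either} direction, $\sigma=\pm1$. In row 3 the first quadratic
is positive for $p\ge\phi$ and the second is always positive, so we take
$\sigma=+1$. Every transition starts at $\tau>0$ on the old plane and ends at
$\tau<0$ on the new one.

\medskip\noindent{\bf Lemma 1.} {\it Let $\ell/R$ lie in a fixed compact subset
of $(0,\infty)$. An orbit starting at $p=r+\sigma\rho$ with
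$|Z-\ell Z_j|\le R^{1/4}$ reaches $p=r'-\sigma\rho$ (jump) or
$p=r'+\sigma\rho$ (burst). It crosses both sections transversally. The resulting
map $Z\to Z'$ satisfies
$$
Z'=LZ+O(1)\ ;\qquad \partial Z'/\partial Z=L+O(1/R)\ .
$$
Along the segment $q$ varies by $O(1)$, $|Z|+|p|\le CR$, and
$\int(1+|a|+|p|^3)\,dt\le C\ln R$. A burst crosses $\xi=0$ exactly once,
transversally, at $p=\sigma\ell+O(R^{1/4})$.}
\medskip

{\it Proof.} We use the following consequence of Gronwall's inequality. If
$dY/dx=V(x,Y)$ has $\int|V|\,dx\le\alpha$ and
$\int|\partial_YV|\,dx\le\beta\le1$ along a solution, then $Y$ moves by at most
$\alpha$, and the derivative of the solution map is within $2\beta$ of the
identity. Below $\alpha=O(1)$, so solutions starting within $2R^{1/4}$ of
$\ell Z_j$ remain in the regions where our bounds hold.

Begin with $p$ as the independent variable:
$$
dZ/dp=-(p,\ p^2-1,\ p^4-3p^2)/f\ .
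$$
Because $R\rho\gg R^{1/4}$, the factored forms give lower bounds for $|f|$
whenever $|Z-\ell Z_j|\le4R^{1/4}$. For a jump,
$|f|\ge cR\min(|p-r|,|p-r'|)$. Hence $\alpha\le C(\ln R)/R$ and
$\beta\le C/(R^2\rho)$, as required.

For a burst, follow $p$ from $r+\sigma\rho$ to $\sigma R^{1/2}$. Here
$|f|\ge cR|p-r|(1+p^2)$, so that
$$
\alpha\le C\int\frac{1+p^2}{R|p-r|}\,|dp|\le C\ ;\qquad
\beta\le C\int\frac{1+|p|^3}{R^2(p-r)^2}\,|dp|\le\frac CR\ .
$$
Call the value of $\xi$ now reached $\xi_0$. It is $-\ell+O(R^{1/4})$.

Next use $\xi$ as the independent variable, with $Y=(q,\zeta,s)$,
$s=(p^2+\xi^2)^{1/2}$, and $p=\sigma(s^2-\xi^2)^{1/2}$:
$$
\frac{dY}{d\xi}=V=\frac{(\,p,\ p^2-1,\ -(qp+\zeta p^2+3\xi p^2)/s\,)}
{p^4-3p^2}\ .
$$
While $p^2\ge R/2$, $s\ge cR$, and $|Y|\le CR$, we have $|V|\le C/p^2$ and
$|\partial_YV|\le CR/p^4$. Also $d(p^2)/d\xi=-2\xi+O(1)$, which gives
$$
p^2\ge R+cR(\xi-\xi_0)\qquad\text{for }\ \xi_0\le\xi\le0\ .
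$$
The solution therefore reaches $\xi=0$, with $\alpha\le C(\ln R)/R$ and
$\beta\le C/R$. Initially $s=-\xi_0+O(1)$ and $ds/d\xi_0=-1+O(1/R)$. Moving the
lower limit $\xi_0$ adds a term $V=O(1/R)$ to the derivative. So the first half
of the burst, which sends $Z$ to the value of $(q,\zeta,|p|)$ at $\xi=0$, equals
$LZ+O(1)$ and has derivative $L+O(1/R)$.

The reversal (\ref{rev}) turns the second half into a first half leaving $r'$.
Its cubic is minus the after-burst cubic, so the same estimates apply. On a ball
of radius $2R^{1/4}$ its map is $C^1$ close to a linear isometry, and can be
inverted on the range we need. Composing the two halves gives the stated map.

Finally $1+|a|+|p|^3\le CR(1+p^2)$ throughout. Using $dt=|dp/f|$ or
$dt\le C\,d\xi/p^4$ gives the integral bound. $\square$
\medskip

In the coordinates of the two planes, $L$ makes the new $h$ a linear form
$A_1h+A_2\tau+A_3I$ in the old variables. We claim that $A_2\ne0$. The form
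vanishes at $Z_j$, where $h=0$ and $I\ne0$, so $A_2=0$ would force $A_3=0$. The
form would then be proportional to $h$. That is impossible, because the ratios
of their $\zeta$ and $q$ coefficients are $r'$ and $r$. The same argument
applies to $L^{-1}$, since $I'\ne0$.

Consequently there are constants $\kappa,K>0$ such that every transition, and
its inverse, has the property
\begin{equation}
|\delta h|+|\delta I|\le\kappa|\delta\tau|\quad\Longrightarrow\quad
|\delta\tau_{\rm new}|+|\delta I_{\rm new}|\le K|\delta h_{\rm new}|\ ,\quad
|\delta h_{\rm new}|\ge c|\delta\tau|\ .
\label{trans}
\end{equation}

\subsection{Slow Passages along a Plane}

A {\it passage} enters the neighborhood of a plane at $\tau=-\tau_0$ and leaves
at $\tau=\tau_1$. We write $X=(u,h)$, use primes for $d/d\tau$, and mark values
at the two ends by ``in'' and ``out''.

\medskip\noindent{\bf Lemma 2.} {\it Let $\tau_0/R$ and $\tau_1/R$ lie in a
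fixed compact subset of $(0,\infty)$, and let $I_{\rm in}/R$ be bounded. For any
two signs there is an orbit segment with $u_{\rm in}=\pm\rho$ and
$u_{\rm out}=\pm\rho$. It crosses both sections transversally and depends
smoothly on $(\tau_0,\tau_1,I_{\rm in})$. There is a positive weight
$\omega(\tau)\le C$, with $\int\omega\,d\tau\le C/R$, such that:

(i) $|X|\le2\rho\omega$ and $|h|+|I-I_{\rm in}|\le C\rho/R$.

(ii) A variation of the parameters, of size
$\Delta=|\delta\tau_0|+|\delta\tau_1|+|\delta I_{\rm in}|$, gives
$$
|\delta h_{\rm in}|+|\delta h_{\rm out}|
+|\delta I_{\rm out}-\delta I_{\rm in}|\le C\rho\Delta\ .
$$
At fixed $\tau$ it gives $|\delta X|\le CR\rho\,\omega\Delta$ and
$|\delta I-\delta I_{\rm in}|\le C\rho\Delta$.

(iii) $|\partial h_{\rm in}/\partial\tau_1|\le e^{-\tau_1^2/2+CR}$. With
$I_{\rm out}$ held fixed instead of $I_{\rm in}$,
$|\partial h_{\rm out}/\partial\tau_0|\le e^{-\tau_0^2/2+CR}$.

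(iv) The duration lies between $cR$ and $CR$. Moreover
$\int a_+\,dt=\tau_0^2/2+O(1)$ and $\int a_-\,dt=\tau_1^2/2+O(1)$.}
\medskip

{\it Proof.} Dividing (\ref{near}) by $\dot\tau$ gives
$$
X'=(\tau u-h,\ nu)+F(\tau,X,I)\ ;\qquad I'=\Phi(u)\ .
$$
For $|X|\le C\rho$ and $|\tau|,|I|\le CR$,
\begin{equation}
|F|\le CR|X|^2\ ;\quad |\partial_XF|\le CR|X|\ ;\quad
|\partial_IF|\le C|X|^2\ ;\quad |\Phi|\le C|u|\ ;\quad |\partial_u\Phi|\le C\ .
\label{F}
\end{equation}

{\it The linear problem.} With $F=0$ the slope $m=u/h$ obeys
$m'=\tau m-1-nm^2$. Since $n<6$, each of the sets $|m|\le1/2$ and $|m|\le2$ is
invariant forward for $\tau\le-20$ and backward for $\tau\ge20$.

There is a fixed $B\ge20$ such that no nonzero solution has $|m|\le2$ at both
$-B$ and $B$. Otherwise, letting $B\to\infty$ and normalizing at $\tau=0$, we
would obtain a nonzero solution with $|m|\le2$ for all $|\tau|\ge20$. Its $h$
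would grow at most exponentially. Then $y=he^{-\tau^2/4}$ would be a
square-integrable solution of
$$
-y''+\tau^2y/4=(n+\tfrac12)\,y\ .
$$
This quantum-oscillator equation has such a solution only for $n=0,1,2,\dots$,
a contradiction.

A solution with $u(-\tau_0)=0$ therefore has $|m|\le1/2$ on $[-\tau_0,-B]$ and
$|m|>2$ on $[B,\tau_1]$. Call it $Y_1$, normalized by $u(\tau_1)=1$. Likewise
let $Y_0$ have $u(\tau_1)=0$ and $u(-\tau_0)=1$. For $Y_0$ the two slope bounds
are interchanged. The angle between $Y_0$ and $Y_1$ is bounded away from $0$ and
$\pi$ outside $[-B,B]$, and hence also inside that fixed interval.

Put $\omega_j=|Y_j|$ and $\omega=\omega_0+\omega_1$. Where $|m|\le1/2$ we have
$|(\ln|h|)'|\le3$. Where $|m|>2$ we have $|(\ln|u|)'-\tau|\le1/2$. For
$s\le\tau$ these rates give
\begin{align}
\ln[\omega_1(\tau)/\omega_1(s)]&=\int_s^\tau\max(x,0)\,dx+O(1+\tau-s)\ ,
\nonumber\\
\ln[\omega_0(\tau)/\omega_0(s)]&=\int_s^\tau\min(x,0)\,dx+O(1+\tau-s)\ ,
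\nonumber\\
\omega_0(\tau)\,\omega_1(s)&\le C\,\omega_0(s)\,\omega_1(\tau)\ .
\label{mono}
\end{align}
The mean of $\max(x,0)$ on any interval $[\tau,\tau_1]$ within the passage is at
least $cR$. Hence $\omega_1\le Ce^{-cR(\tau_1-\tau)}$, and similarly
$\omega_0\le Ce^{-cR(\tau+\tau_0)}$. In particular
\begin{equation}
\omega\le C\ ;\quad \int\omega\,d\tau\le C/R\ ;\quad
\omega(0)\le Ce^{-cR^2}\ ;\quad \omega_1(-\tau_0)\le e^{-\tau_1^2/2+CR}\ .
\label{weights}
\end{equation}

Expand a forcing term as $\gamma_0Y_0+\gamma_1Y_1$. The response with $u=0$ at
both ends is
$$
Y_0(\tau)\int_{-\tau_0}^\tau\gamma_0\,ds
-Y_1(\tau)\int_\tau^{\tau_1}\gamma_1\,ds\ .
$$
By the angle bound and (\ref{mono}), its Green's function satisfies
$|G(\tau,s)|\le C\omega_j(\tau)/\omega_j(s)$ for {\it both} $j=0$ and $j=1$. The
same bound then holds with $\omega$ in place of $\omega_j$.

{\it The nonlinear problem.} We must solve
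$$
X=u_{\rm in}Y_0+u_{\rm out}Y_1+\int G(\tau,s)F\,ds\ ;\qquad
I=I_{\rm in}+\int_{-\tau_0}^\tau\Phi(u)\,ds\ .
$$
Substitute the second equation in the first, and use the norm
$\|X\|=\sup|X|/\omega$. On the ball $\|X\|\le2\rho$, (\ref{F}) and
(\ref{weights}) show that the integral term has norm at most $C\rho^2$ and
Lipschitz constant at most $C\rho$. There is thus a unique solution in the ball.
Integrating $h'=O(u)$ from $0$, and $I'=O(u)$ from $-\tau_0$, proves (i). At the
two ends $cR\rho\le|u'|\le CR\rho$, which gives transversality.

{\it Variations.} Prescribe $\delta u(-\tau_0)=\beta_0$,
$\delta u(\tau_1)=\beta_1$, and $\delta I(-\tau_0)=\beta_2$ for the linearized
equations. The same contraction gives a unique solution, with
$\|\delta X\|\le C\sum|\beta_j|$. Integrating as before,
$$
|\delta h|+|\delta I-\beta_2|\le (C/R)\textstyle\sum|\beta_j|\ .
$$
The implicit function theorem now gives smooth dependence on the parameters. A
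variation of them corresponds to
$$
\beta_0=u'(-\tau_0)\,\delta\tau_0\ ;\quad
\beta_1=-u'(\tau_1)\,\delta\tau_1\ ;\quad
\beta_2=\delta I_{\rm in}+I'(-\tau_0)\,\delta\tau_0\ ,
$$
so that $\sum|\beta_j|\le CR\rho\Delta$. Moving the endpoints changes $h$ and
$I$ by a further $O(\rho\Delta)$. This proves (ii).

If only $\tau_1$ varies, use the norm $\sup|\delta X|/\omega_1$. The
$\partial_XF$ term again has operator norm $O(\rho)$. So does the
$\partial_IF$ term, because (\ref{mono}) implies
$$
\omega(s)\int_{-\tau_0}^s\omega_1\,dx\le C\omega_1(s)\int\omega\,dx
\le C\omega_1(s)/R\ .
$$
Hence $|\delta X|\le C|\beta_1|\omega_1$. Evaluating this at $-\tau_0$ gives the
first half of (iii). The reversal (\ref{rev}) acts as
$(\tau,u,h,I)\to(-\tau,u,-h,-I)$ and exchanges the two weights. By uniqueness it
takes passages to passages, which gives the second half.

Lastly $a=-\sqrt k\,\tau+O(R|u|)$, $dt=[1+O(u)]\,d\tau/\sqrt k$, and
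$\int R|u|\,d\tau\le C\rho$. These give (iv). $\square$

\subsection{Turning on the Temperature Gradient}

Fix $R$. The transitions form compact families of finite orbit segments between
transverse sections. The passages form compact families of nondegenerate
solutions of a boundary-value problem. By the implicit function theorem both
families continue to small $\epsilon$, and converge in $C^1$ to the original
families as $\epsilon\to0$.

All the error bounds in Lemmas 1 and 2 are strictly positive. They therefore
hold, with larger constants, for $0\le\epsilon\le\epsilon_0(R)$. So does
(\ref{trans}). In Section IV, ``passage'' and ``transition'' refer to these
continued families.

\section{Results for the Chaotic Orbits}

\subsection{Closing the Loops}

Start on a plane with $|r|=\phi$ and $I<0$. The planes and the signs of the
labels in the table allow two loops,
$$
{\sf U}=(1,2,4,5)\ ;\qquad {\sf V}=(1,3,4,5)\ .
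$$
Each transition is preceded by a passage, and its mirror image is used when
$r<0$. Both loops return to $|r|=\phi$ with $I<0$. The loop ${\sf U}$ changes
the sign of $r$, while ${\sf V}$ preserves it. Up to errors $O(R^{1/4})$ in $I$,
they multiply the label by
$$
M_{\sf U}=\phi^4\,\frac{4-\phi}{4+1/\phi}=3.535\ldots\ ;\qquad
M_{\sf V}=\frac{2\sqrt5-1/\phi}{2\sqrt5-\phi}\cdot\frac{4-\phi}{4+1/\phi}
=0.696\ldots\ .
$$

A {\it round} is an orbit segment following either ${\sf UU}$ or ${\sf V}$,
starting on $r=-\phi$ with $I=-JR$ and $1/2\le J\le13$. The directions $\sigma$
in transitions 1 and 4 are free. We fix the ranges in Lemmas 1 and 2 wide enough
to contain, with room to spare, all the values which these $J$ produce.

Let $\Lambda$ be the union of all orbits made of a doubly infinite succession of
rounds. The rounds form a compact family, with durations between $cR$ and $CR$.
So $\Lambda$ is compact and invariant. It lies in the stated shell, because
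$|I|\ge cR$ in passages and $|q|\ge cR$ in transitions. We show next that it is
not empty, and that it is chaotic.

\subsection{Stretching and Symbolic Dynamics}

On the entry section of a passage consider the cone
$|\delta\tau_0|+|\delta I|\le K|\delta h|$. Lemma 2(ii) and (iii) give
$$
|\delta h_{\rm in}|\le C\rho\,(|\delta\tau_0|+|\delta I_{\rm in}|)
+e^{-\tau_1^2/2+CR}|\delta\tau_1|\ .
$$
For a vector in the cone, the first term on the right can be absorbed on the
left. Using (ii) again,
\begin{equation}
|\delta\tau_1|\ge e^{\tau_1^2/2-CR}|\delta h_{\rm in}|\ ;\qquad
|\delta h_{\rm out}|+|\delta I_{\rm out}|\le C\rho|\delta\tau_1|\ .
\label{stretch}
\end{equation}
By (\ref{trans}) the next transition returns the vector to the cone. The passage
and transition together multiply $|\delta h|$ by at least
$e^{\tau_1^2/2-CR}$.

Call a curve in an entry section {\it admissible} if it is a $C^1$ graph over
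$|h|\le1$, tangent to the cone, with $\tau_0$ and $I$ in the ranges above. Its
label is its value of $I$ at $h=0$. Choose any transition compatible with the
plane and the sign of this label, and any allowed $\sigma$. Choose $\ell$ so
that $\ell Z_j$ has this label, and let $\tau^*$ be the value of $\tau$ at
$\ell Z_j$.

For each $\tau_1$ with $|\tau_1-\tau^*|\le R^{1/5}$, the equation
$$
h=h_{\rm in}\big(\tau_0(h),\,\tau_1,\,I(h)\big)
$$
has a unique solution. Indeed its right side is $O(\rho/R)$ and has Lipschitz
constant $O(\rho)$. The resulting exit points form a $C^1$ curve within
$O(R^{1/5})$ of $\ell Z_j$, so Lemma 1 applies to it.

After the transition the new $h$ is $O(1)$ at $\tau_1=\tau^*$. By
(\ref{stretch}) and (\ref{trans}) its derivative with respect to $\tau_1$ has
modulus at least $c$. A subarc with $|\tau_1-\tau^*|=O(1)$ therefore maps onto a
new admissible curve. Its label is the tabulated $I'$, up to $O(1)$.

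Now begin with an admissible curve on $r=-\phi$ with $J=1$. Choose the round
${\sf UU}$ whenever $J\le1$, and ${\sf V}$ whenever $J>1$. Since
$M_{\sf U}^2<12.6$ and $M_{\sf V}>0.69$, this rule keeps $J$ in $[0.6,12.7]$
indefinitely. It places no restriction on the direction $\sigma$ of the first
burst of each round. Every finite sequence of these signs is therefore realized
by an orbit. By compactness every doubly infinite sequence is realized in
$\Lambda$.

To read off the signs, use the section
$$
\Sigma=\{\ \xi=0\ ,\ |p|\ge R^{1/2}\ ,\ q\le-4|p|\ \}\ .
$$
Passages and jumps have $|p|<2$ and miss it. A burst crosses $\xi=0$ with
$q/|p|$ close to $\pm\phi^3$, $\pm3$, or $\pm\phi^{-3}$. Only the first burst of
a round gives $-\phi^3=-4.236\ldots$, so each round crosses $\Sigma$ exactly
once, transversally and away from its boundary.

The signs of $p$ at successive crossings define a continuous factor map from the
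return map on $\Sigma\cap\Lambda$ onto the full two-shift. The return map thus
has entropy at least $\ln2$, and its return times are at most $CR$. The entropy
of a suspended measure is that of its base divided by the mean return
time\cite{abramov}. Together with the variational principle this proves (a).

\subsection{Global and Local Exponents}

Lemmas 1 and 2(iv) give $cR\le\langle a_\pm\rangle\le CR$ and
$\langle1+|p|^3\rangle\le C$. They also show that a passage and the following
transition have $\int a_-\,dt=\tau_1^2/2+O(\ln R)$, and last at least $cR$.

A vector in the cone therefore grows at a rate of at least
$\langle a_-\rangle-C$. The projections along the flow onto the sections are
bounded for fixed $R$, and do not affect this rate. Backward in time the same
argument applies, with the cone $|\delta\tau_1|+|\delta I|\le K|\delta h|$ on
the exit sections and the second half of Lemma 2(iii). Thus
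\begin{equation}
\lambda_1\ge\langle a_-\rangle-C\ ;\qquad
\lambda_4\le-\langle a_+\rangle+C\ .
\label{outer}
\end{equation}

These two bounds nearly exhaust what (\ref{local}) permits, and so they fix the
local exponents. Let $x_i$ be the squared momentum component of $\delta^f_i$.
Orthonormality gives $\sum x_i=1$. Averaging (\ref{local}) for $i=1$ and $i=4$,
with $-a=a_--a_+$, and comparing with (\ref{outer}), we find
\begin{equation}
\langle\,a_-(1-x_1)+a_+x_1\,\rangle\le C\ ;\qquad
\langle\,a_+(1-x_4)+a_-x_4\,\rangle\le C\ .
\label{align}
\end{equation}
Every term here is nonnegative. By (\ref{local}),
$\langle|\lambda^f_{11}-a_-|\rangle\le C$ and
$\langle|\lambda^f_{44}+a_+|\rangle\le C$. For $i=2,3$ we have
$$
|a|x_i\le a_-(1-x_1)+a_+(1-x_4)\ ,
$$
so $\langle|\lambda^f_{ii}|\rangle\le C$. This proves (c) for the forward
vectors, and averaging proves (b).

The same calculation applies to the backward vectors in the reverse order. It
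also covers the two outer covariant vectors, since $\delta^c_1=\delta^f_1$ and
$\delta^c_4=\delta^b_1$.

Only $\delta^c_2$ and $\delta^c_3$ remain. By (b) their growth rates are $O(1)$.
Their projections onto the sections can therefore never be nonzero members of
the forward or backward cones. By (\ref{trans}), in every passage they satisfy
$$
\kappa|\delta\tau_1|\le|\delta h_{\rm out}|+|\delta I_{\rm out}|\ ;\qquad
\kappa|\delta\tau_0|\le|\delta h_{\rm in}|+|\delta I_{\rm in}|\ .
$$
Lemma 2(ii) then gives $\Delta\le C|\delta I_{\rm in}|$.

Inside the passage such a vector is a variation at fixed $\tau$ plus a multiple
$\theta(\tau)$ of the orbit's tangent. In the coordinates $(X,\tau,I)$ it is
$$
(\ \delta X+\theta X',\ \ \theta,\ \ \delta I+\theta I'\ )\ .
$$
Here $|X'|\le CR\rho\omega$ and $|I'|\le C\rho$. By Lemma 2(ii) the length of
the vector is at least $c(|\theta|+|\delta I_{\rm in}|)$, while its momentum
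component is at most $CR\rho\omega(|\theta|+|\delta I_{\rm in}|)$. The unit
vector thus has $\delta_p^2\le|\delta_p|\le CR\rho\omega$.

It follows that $\int|a|\delta_p^2\,dt\le CR^{1/2}$ over a passage. Over a
transition the integral is at most $C\ln R$. Since each passage lasts at least
$cR$, (\ref{local}) gives $\langle|\lambda^c_{ii}|\rangle\le C$ for $i=2,3$.
This completes the proof of (c).

\subsection{Dissipation}

On a bounded orbit, $\dot E=-Ta$ and an integration by parts give the exact
relation
\begin{equation}
\sum\lambda_i=-\langle a\rangle=\langle\dot E/T\rangle
=\epsilon\,\big\langle\,Ep\,T^{-2}\cosh^{-2}q\,\big\rangle\ .
\label{sum}
\end{equation}
The sum vanishes at $\epsilon=0$. Let $Q$ be the time integral of
$Ep\,T^{-2}\cosh^{-2}q$ over an orbit segment. We evaluate $Q$ at $\epsilon=0$.
After reducing $\epsilon_0(R)$, if necessary, the same estimates hold for every
continued segment.

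Transitions have $|q|\ge cR$ and make exponentially small contributions. In a
passage $q$ is monotone, with $|q|\ge cR$ at both ends. Its contribution is also
exponentially small unless $q$ changes sign. On the plane, at $q=0$, we have
$\xi=-I$ and $\zeta=r^2I$, so that $\zeta^2+\xi^2=3r^2I^2$. Along the passage
$E=3r^2I^2/2+O(R(1+|q|))$. Since $p\,dt=dq$, a passage which crosses $q=0$
contributes
$$
Q=3r^2I^2\,{\rm sgn}(r)+O(R)\ .
$$

The signs of $q_j$ in the table show which passages cross:
\begin{itemize}
\item The passage from transition 5 to transition 1 does not.
\item The passage following transition 1 crosses if it leads to transition 2,
but not if it leads to transition 3.
\item Both passages with $|r|=1/\phi$ cross. They have opposite $r$, and equal
$|I|$ up to $O(R^{1/4})$, so their leading contributions cancel.
\end{itemize}
A loop starting on $r=\pm\phi$ with label $I$ therefore gives
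$$
Q_{\sf U}=\mp3\phi^2I^2+O(R^{5/4})\ ;\qquad Q_{\sf V}=O(R^{5/4})\ .
$$
The round ${\sf UU}$ starts on $-\phi$, and its second loop starts on $+\phi$
with the larger label. Hence
$$
Q_{\sf UU}=-3\phi^2(M_{\sf U}^2-1)\,I^2+O(R^{5/4})\le-cR^2\ .
$$

Because $13M_{\sf V}^{10}<1/2$, any ten consecutive rounds include at least one
${\sf UU}$. They last at most $CR$, so the last average in (\ref{sum}) is at
most $-cR$. This proves (d) and completes the proof of the Theorem. $\square$

\section{Perspectives}

The doubly thermostated oscillator has motions which are provably chaotic,
time-reversible, and dissipative at once. For $0<\epsilon\le\epsilon_0(R)$ the
time-reversed image of $\Lambda$ is a second chaotic set, on which phase volume
expands. The two sets are disjoint, since a common point would yield an
invariant measure with both signs of $\sum\lambda_i$. At equilibrium there are
infinitely many disjoint chaotic sets, and their largest exponents are
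unbounded.

On these sets the comparison undertaken in Ref.~\cite{source} has an analytic
answer. The forward, backward, and covariant local spectra agree at their
leading order $R$, once the backward spectrum is reordered and its sign changed.
The outer exponents follow the negative and positive parts of $a$, which falls
at the rate $4\pm\sqrt5$ along the straight lines and is reset by the
transitions. Equation (\ref{align}) describes the vectors too. For most of the
time $\delta^f_1$ is nearly parallel to the momentum axis when $a<0$, and nearly
perpendicular to it when $a>0$. The differences among the three kinds of
exponent have bounded mean size. These statements refer to the Euclidean norm in
$(q,p,\zeta,\xi)$ used in Ref.~\cite{source}.

The result has limits. We have not computed $R_0$ or $\epsilon_0(R)$, and the
latter may be very small. The equilibrium model is covered exactly, but the
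strong gradient $\epsilon=1$ simulated in Ref.~\cite{source} is not. Our sets
lie where the Gibbs density $e^{-E}$ is tiny, and we do not claim that they
attract. Ergodicity, the exponents of typical orbits, and the unexplained
smoothness of the typical $\lambda^f_{22}$ histogram are not settled here.

\begin{thebibliography}{99}

\bibitem{hh} Wm. G. Hoover and B. L. Holian, ``Kinetic Moments Method for the
Canonical Ensemble Distribution'', Physics Letters A {\bf 211}, 253-257 (1996).

\bibitem{ph} H. A. Posch and Wm. G. Hoover, ``Time-Reversible Dissipative
Attractors in Three and Four Phase-Space Dimensions'', Physical Review E
{\bf 55}, 6803 (1997).

\bibitem{source} Wm. G. Hoover and C. G. Hoover, ``Local Gram-Schmidt and
Covariant Lyapunov Vectors and Exponents for Three Harmonic Oscillator
Problems'', Communications in Nonlinear Science and Numerical Simulation
{\bf 17}, 1043-1054 (2012); arXiv:1106.2367.

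\bibitem{bosetti} H. Bosetti, H. A. Posch, Ch. Dellago, and Wm. G. Hoover,
Physical Review E {\bf 82}, 046218 (2010); arXiv:1004.4473.

\bibitem{posch} H. A. Posch, ``Symmetry Properties of Orthogonal and Covariant
Lyapunov Vectors and Their Exponents'', Journal of Physics A {\bf 46}, 254006
(2013).

\bibitem{llm} F. Legoll, M. Luskin, and R. Moeckel, ``Non-Ergodicity of the
Nos\'e-Hoover Thermostatted Harmonic Oscillator'', Archive for Rational
Mechanics and Analysis {\bf 184}, 449-463 (2007).

\bibitem{butler} L. T. Butler, ``Horseshoes for Singly Thermostated
Hamiltonians'', arXiv:1909.02995.

\bibitem{sl} W. Szumi\'nski and J. Llibre, ``Trigonometric Nos\'e-Hoover
Oscillator: Chaos, Periodic Orbits and Integrability'', arXiv:2609.19958.

\bibitem{sdw} P. Swinnerton-Dyer and T. Wagenknecht, ``Some Third-Order
Ordinary Differential Equations'', Bulletin of the London Mathematical Society
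{\bf 40}, 725-748 (2008).

\bibitem{benoit} \'E. Beno\^it, ``Canards et Enlacements'', Publications
Math\'ematiques de l'IH\'ES {\bf 72}, 63-91 (1990).

\bibitem{sw} P. Szmolyan and M. Wechselberger, ``Canards in $\mathbb{R}^3$'',
Journal of Differential Equations {\bf 177}, 419-453 (2001).

\bibitem{shilnikov} L. P. Shilnikov, ``On a Poincar\'e-Birkhoff Problem'',
Mathematics of the USSR-Sbornik {\bf 3}, 353-371 (1967).

\bibitem{gt} V. Gelfreich and D. Turaev, ``Unbounded Energy Growth in
Hamiltonian Systems with a Slowly Varying Parameter'', Communications in
Mathematical Physics {\bf 283}, 769-794 (2008).

\bibitem{hlt} A. J. Homburg, J. Lamb, and D. Turaev, ``Symmetric Homoclinic
Tangles in Reversible Dynamical Systems Have Positive Topological Entropy'',
arXiv:2207.10624.

\bibitem{oseledets} V. I. Oseledets, ``A Multiplicative Ergodic Theorem'',
Transactions of the Moscow Mathematical Society {\bf 19}, 197-231 (1968).

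\bibitem{abramov} L. M. Abramov, ``On the Entropy of a Flow'', Doklady Akademii
Nauk SSSR {\bf 128}, 873-875 (1959).

\end{thebibliography}
\end{document}
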